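\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Symmetric centered rhombus tilings]{A short proof of the enumeration of\\
symmetric centered rhombus tilings of a hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasraoui and Krattenthaler counted the vertically symmetric rhombus tilings of a
hexagon with sides $a,b,a,a,b,a$ that contain the central rhombus. We give a short
proof of both of their formulas. When the coordinate along the axis is measured from
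the center, the underlying Pfaffian becomes a triangular determinant, and the central
rhombus becomes a perturbation of rank one. This also explains why, for odd $a$, the
central rhombus is as likely in a symmetric tiling as in an arbitrary one.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

MacMahon's theorem on boxed plane partitions~\cite{MacM} counts the tilings of an
equiangular hexagon by unit rhombi with angles of $60$ and $120$ degrees. We consider
the hexagon with sides $a,b,a,a,b,a$, called the \emph{$(a,b,a)$ hexagon}, and draw its
sides of length $b$ vertically. Let $\ell$ be its vertical axis of symmetry. A tiling is
\emph{vertically symmetric} if the reflection in $\ell$ preserves it. As conjectured by
MacMahon and proved by Andrews~\cite{And}, the number of such tilings is
\begin{equation}\label{eq:ST}
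ST(a,b,a)=\prod_{1\le i\le j\le a}\frac{i+j+b-1}{i+j-1}.
\end{equation}

If $a+b$ is odd, the center of the hexagon is the midpoint of a unit lattice segment of
$\ell$. A tiling is \emph{centered} if it contains the rhombus that has this segment as
its short diagonal. In answer to a question of Propp, centered tilings were counted by
Ciucu and Krattenthaler~\cite{CK99} and by Helfgott and Gessel~\cite{HG}. Write
$(y)_k=y(y+1)\cdots(y+k-1)$, and put
\begin{equation}\label{eq:Q}
Q(n,x)=\frac12\,\frac{(2n)!^2\,(2x)!\,(x+2n-1)!}{n!^2\,x!\,(2x+4n-2)!}
\sum_{i=0}^{n-1}\frac{(-1)^{n-i-1}}{2n-2i-1}\,\frac{(x+n-i)_{2i}}{i!^2}.
\end{equation}

\begin{thm}[\cite{CK99,HG}]\label{thm:all}
{\rm(i)} The proportion of centered tilings among all tilings is $Q(n+1,x)$ for the
$(2n+1,2x,2n+1)$ hexagon, and $Q(n,x+1)$ for the $(2n,2x+1,2n)$ hexagon.

{\rm(ii)} If $n\to\infty$ and $x/n\to c\ge0$, both proportions tend to
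$\frac2\pi\arcsin\frac1{c+1}$.
\end{thm}

Kasraoui and Krattenthaler~\cite{KK} solved the same problem for vertically symmetric
tilings. Their answer involves, besides $Q$, the functions
\begin{multline}\label{eq:U}
U_n(x)=\sum_{i=1}^n\bigl((2n-1)!!+(-1)^{i+1}(2n)!!\bigr)
\frac{(\frac32-i)_{2n-1}}{(i-1)!\,(2n-i)!}\\
\times\bigl((x+1)_{i-1}(x+i+1)_{2n-i}-(x+1)_{2n-i}(x+2n+2-i)_{i-1}\bigr)
\end{multline}
and
\begin{equation}\label{eq:R}
R(n,x)=2^{3n-2}\,\frac{(2x+2)!\,(x+2n)!}{n!\,(x+1)!\,(2x+4n)!}\,U_n(x).
\end{equation}
The purpose of this paper is to give a short proof of their two main theorems.

\begin{thm}[{\cite[Theorem 1.2]{KK}}]\label{thm:odd}
For integers $n\ge0$ and $x\ge1$, the $(2n+1,2x,2n+1)$ hexagon has exactly
$Q(n+1,x)\cdot ST(2n+1,2x,2n+1)$ centered vertically symmetric tilings.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{KK}}]\label{thm:even}
For integers $n\ge1$ and $x\ge0$, the $(2n,2x+1,2n)$ hexagon has exactly
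$R(n,x)\cdot ST(2n,2x+1,2n)$ centered vertically symmetric tilings.
\end{thm}

The first corollary below was found in~\cite{KK} by comparing formulas. We shall see
that its two probabilities are given by the same sum over orthogonal polynomials. The
second corollary bounds the discrepancy for the other parity, and replaces the
asymptotic analysis of~\cite[Section~6]{KK}.

\begin{cor}\label{cor:odd}
In the $(2n+1,2x,2n+1)$ hexagon, a random vertically symmetric tiling and a random
tiling have the same probability of being centered.
\end{cor}

\begin{cor}\label{cor:even}
For integers $n\ge1$ and $x\ge0$,
\[
0<R(n,x)-Q(n,x+1)<\frac1{\sqrt{2n-1}}.
\]
In particular, $R(n,x)\to\frac2\pi\arcsin\frac1{c+1}$ if $n\to\infty$ and
$x/n\to c\ge0$.
\end{cor}

The proofs in~\cite{KK}, which are the only earlier ones we know of, evaluate two
Pfaffians by identification of factors. They need the Mehta--Wang Pfaffian, a
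perturbation of it, and several multiple sums, some of them handled by the
Gosper--Zeilberger algorithm. We need none of these. Our proof treats both parities
together and quotes three classical facts: the number of tilings of a dented trapezoid,
the Pfaffian formula for a sum of minors, and the orthogonality of the discrete
Chebyshev polynomials. Even~\eqref{eq:ST} comes out as a by-product
(Remark~\ref{rmk:ST}).

The closest earlier argument is that of Helfgott and Gessel~\cite{HG} for unrestricted
tilings. They cut the hexagon along $\ell$ and obtain a Hankel determinant, and the sum
$F_n$ in~\eqref{eq:FG} below occurs in their paper. Orthogonal polynomials were applied
to hexagon tilings by Johansson~\cite{Joh}. The use of a reflection to turn a Pfaffian
into a determinant is familiar from the work of Gordon~\cite{Gor} on plane partitions,
and from random matrix theory; see Gaudin~\cite{Gau} and Bornemann and
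Forrester~\cite{BF}. Ciucu and Krattenthaler~\cite{CK14}, and later Byun~\cite{Byun},
passed from Pfaffians to determinants to prove a factorization theorem for hexagons with
triangular holes of side two. What we add is the identification of the determinant for
the central rhombus, in Lemma~\ref{lem:det}. Our last step is an interpolation at the
same points as in~\cite{KK}, but here the values at these points are immediate.

In Section~\ref{sec:det} we find the probability of being centered and characterize it
by interpolation. Sections~\ref{sec:odd} and~\ref{sec:even} check that $Q$ and $R$
satisfy this characterization. The corollaries are proved in Section~\ref{sec:cor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Centered vertically symmetric tilings, Pfaffians and determinants}
\label{sec:det}

Let $a$ be $2n$ or $2n+1$, let $a+b$ be odd, and write
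\[
N=a+b=2m+1,\qquad X=\{-m,\dots,m\}.
\]
In both theorems $m=n+x\ge n$. We denote by $P(a,b)$ the proportion of centered tilings
among the vertically symmetric tilings of the $(a,b,a)$ hexagon. For functions on $X$ we
put $\ip fg=\sum_{s\in X}f(s)g(s)$, and we let $\eps(s)=(-1)^{m+s}$.

\subsection{Tilings and Vandermonde determinants}\label{sec:vand}
Label the $N$ unit segments of $\ell$ by the elements of $X$, in order. In every tiling,
exactly $a$ of these segments are short diagonals of rhombi. If their labels are
$s_1<\dots<s_a$, then what remains of the left half of the hexagon is a trapezoid with
$a$ dents. By~\cite{CLP} (see also~\cite[Section~2]{HG}), it has
\[
\frac1V\prod_{1\le i<j\le a}(s_j-s_i)
\]
tilings, where $V=0!\,1!\cdots(a-1)!$. A vertically symmetric tiling is determined by
its left half, and it is centered if and only if some $s_j$ is $0$.

Give centered tilings the weight $1-z$ and all others the weight $1$. Let $Z(z)$ be the
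total weight of the vertically symmetric tilings, so that
\begin{equation}\label{eq:ZP}
Z(z)=Z(0)\bigl(1-zP(a,b)\bigr).
\end{equation}
Put $w(0)=1-z$ and $w(s)=1$ for $s\ne0$. By Vandermonde's determinant,
\begin{equation}\label{eq:Z}
Z(z)=\frac1V\sum_{s_1<\dots<s_a}
\det\bigl(w(s_j)\,s_j^{\,i}\bigr)_{0\le i<a,\ 1\le j\le a}.
\end{equation}
We also write
\[
\ip fg_z=\sum_{s\in X}w(s)f(s)g(s)=\ip fg-zf(0)g(0).
\]

\subsection{Discrete Chebyshev polynomials}
In this subsection $m$ is any nonnegative integer. For $0\le k<N$ let
\begin{equation}\label{eq:rod}
t_k(s)=k!\,\Delta^k\left[\binom yk\binom{y-N}k\right],\qquad y=s+m,
\end{equation}
where $\Delta g(y)=g(y+1)-g(y)$. This is a polynomial with leading term
$\binom{2k}ks^k$. By~\cite[Section~2.8]{Sze}, the $t_k$ are pairwise orthogonal, and
\begin{equation}\label{eq:norm}
h_k:=\ip{t_k}{t_k}=\frac{N(N^2-1^2)(N^2-2^2)\cdots(N^2-k^2)}{2k+1}.
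\end{equation}
Since $X=-X$, the polynomial $t_k$ has the parity of $k$. The leading coefficients and
the norms determine the three-term recurrence, which reads
\begin{equation}\label{eq:rec}
(k+1)\,t_{k+1}(s)=2(2k+1)\,s\,t_k(s)-k(N^2-k^2)\,t_{k-1}(s).
\end{equation}
We use the abbreviations
\[
\gamma_k=(-1)^k\frac{(2k-1)!!}{(2k)!!},\qquad
\pi_k=\prod_{j=1}^k\bigl(N^2-(2j-1)^2\bigr),\qquad
D_k=\prod_{j=-k}^k(N+2j),
\]
with $(-1)!!=0!!=1$. Note that $\pi_k=4^k(m+1-k)_{2k}$.

\begin{lem}\label{lem:cheb}
For $0\le k\le m$,
\[
h_{2k}=\frac{\pi_kD_k}{4k+1},\qquad t_{2k}(0)=\gamma_k\pi_k,\qquad
\ip\eps{t_{2k}}=\pi_k.
\]
\end{lem}

\begin{proof}
The first formula is~\eqref{eq:norm}, and the second follows from~\eqref{eq:rec} at
$s=0$. For the third, let
\[
g(y)=\binom y{2k}\binom{y-N}{2k}=\binom y{2k}\binom{2m+2k-y}{2k}.
\]
This vanishes at the integers of $[0,2k-1]$ and of $[N,N+2k-1]$. Hence, for
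$0\le l\le 2k$, the sum $\sum_{y=0}^{N-1}(-1)^{y+l}g(y+l)$ does not depend on $l$.
Taking $l=2k$, we see that it is the coefficient of $q^{2m-2k}$ in
$(1+q)^{-2k-1}(1-q)^{-2k-1}=(1-q^2)^{-2k-1}$, which is $\binom{m+k}{2k}$. Since
$\Delta^{2k}g(y)=\sum_l(-1)^l\binom{2k}lg(y+l)$, formula~\eqref{eq:rod} gives
$\ip\eps{t_{2k}}=(2k)!\,4^k\binom{m+k}{2k}=\pi_k$.
\end{proof}

\subsection{From a Pfaffian to a triangular determinant}
Let $M(z)$ be the matrix $\bigl(\ip{t_{2i}}{t_{2j}}_z\bigr)_{0\le i,j\le n}$, except
that for $a=2n$ its last row is replaced by
$\bigl(\ip\eps{t_{2j}}\bigr)_{0\le j\le n}=(\pi_0,\dots,\pi_n)$.

\begin{lem}\label{lem:det}
We have $Z(z)=C\det M(z)$, where $C$ does not depend on $z$.
\end{lem}

\begin{proof}
The formula of Okada~\cite[Theorem~3]{Oka} (see also~\cite[Theorem~3.1]{Ste}) states
that, for any functions $\phi_0,\dots,\phi_{a-1}$ on $X$,
\[
\sum_{s_1<\dots<s_a}\det\bigl(\phi_i(s_j)\bigr)=\Pf(A_{i,j}),\qquad
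A_{i,j}=\sum_{r,s\in X}\sgn(r-s)\,\phi_i(s)\phi_j(r).
\]
Here the indices run over $0,\dots,a-1$ if $a$ is even. If $a$ is odd, there is an
additional index $-1$, with $A_{-1,j}=-A_{j,-1}=\sum_s\phi_j(s)$ and $A_{-1,-1}=0$.

We apply this to~\eqref{eq:Z}, with $\phi_i(s)=w(s)s^i$. Changing the signs of the
summation variables shows that $A_{i,j}=0$ whenever $i\equiv j\pmod2$, also for the
index $-1$. Therefore the Pfaffian equals $\det(A_{2i,2j-1})$, up to a sign depending
only on $a$. Define functions on $X$ by
\[
f_0(s)=1,\qquad f_j(s)=\sum_{r\in X}\sgn(r-s)\,r^{2j-1}\quad(1\le j\le n).
\]
An odd power of $r$ vanishes at $0$, so $\phi_{2j-1}(r)=r^{2j-1}$. Thus
$A_{2i,2j-1}=\ip{s^{2i}}{f_j}_z$ for $j\ge1$, and $A_{2i,-1}=-\ip{s^{2i}}{f_0}_z$. We
obtain
\begin{equation}\label{eq:half}
\pm V Z(z)=
\begin{cases}
\det\bigl(\ip{s^{2i}}{f_j}_z\bigr)_{0\le i\le n,\ 0\le j\le n},& a=2n+1,\\[3pt]
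\det\bigl(\ip{s^{2i}}{f_j}_z\bigr)_{0\le i<n,\ 1\le j\le n},& a=2n.
\end{cases}
\end{equation}

The functions $f_j$ do not depend on $z$, and for $j\ge1$ they have two further
properties. First, $f_j(-s)=f_j(s)$, and
\[
f_j(s+1)-f_j(s)=-s^{2j-1}-(s+1)^{2j-1}\qquad(-m\le s<m).
\]
So $f_j$ agrees on $X$ with an even polynomial whose leading term is $-s^{2j}/j$.
Second, $\ip\eps{f_j}=0$. Indeed, for each $r\in X$ we have
$\sum_{s<r}\eps(s)=\sum_{s>r}\eps(s)$, because both sums alternate, both start with
$+1$ at an end of $X$, and their lengths $m+r$ and $m-r$ have the same parity.

Since $\ip\eps{f_0}=1$, the row $(\ip\eps{f_j})_{0\le j\le n}$ is $(1,0,\dots,0)$.
Hence we may border the second matrix in~\eqref{eq:half} with the column $j=0$ and with
this row, changing its determinant by a sign at most. In both cases the columns now
belong to $f_0,\dots,f_n$, a basis of the even polynomials of degree at most $2n$.
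Triangular column and row operations, independent of $z$, replace each $f_j$ by $t_{2j}$
and each $s^{2i}$ by $t_{2i}$. The resulting matrix is $M(z)$.
\end{proof}

\subsection{The probability of being centered}
Define rational functions of $N$ by
\begin{equation}\label{eq:FG}
F_n(N)=\sum_{k=0}^n(4k+1)\,\gamma_k^2\,\frac{\pi_k}{D_k},\qquad
G_n(N)=\sum_{k=0}^n(4k+1)\,\gamma_k\,\frac{\pi_k}{D_k}.
\end{equation}

\begin{prop}\label{prop:P}
With $N=2n+2x+1$,
\[
P(2n+1,2x)=F_n(N),\qquad P(2n,2x+1)=F_{n-1}(N)-\gamma_nG_{n-1}(N).
\]
\end{prop}

\begin{proof}
The matrix $M(0)$ is lower triangular with nonzero diagonal, and
$M(z)=M(0)-z\,uv^{t}$. Here $v_k=t_{2k}(0)=\gamma_k\pi_k$, and $u=v$, except that
$u_n=0$ if $a=2n$. Thus $\det M(z)=(1-z\,v^t\xi)\det M(0)$, where $\xi$ solves
$M(0)\xi=u$. By~\eqref{eq:ZP} and Lemma~\ref{lem:det},
\[
P(a,b)=v^t\xi=\sum_{k=0}^n\gamma_k\pi_k\xi_k.
\]
By orthogonality, each equation of the system with $2k<a$ reads
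$h_{2k}\xi_k=t_{2k}(0)$. By Lemma~\ref{lem:cheb} this means
$\xi_k=(4k+1)\gamma_k/D_k$, which settles the case $a=2n+1$. For $a=2n$, the last
equation is $\pi_n\xi_n=-\sum_{k<n}\pi_k\xi_k$, and so
$P(a,b)=\sum_{k<n}(\gamma_k-\gamma_n)\pi_k\xi_k$.
\end{proof}

The next lemma allows us to recognize these sums in any other form.

\begin{lem}\label{lem:int}
Let $n\ge0$, and let $\beta$ be a constant. Then $F_n+\beta G_n$ is the only function of
the form $p(N^2)/D_n$, with $p$ a polynomial of degree at most $n$, that takes the value
$1+(-1)^m\beta$ at $N=2m+1$ for $m=0,1,\dots,n$.
\end{lem}

\begin{proof}
Since $D_n/D_k=\prod_{j=k+1}^n(N^2-4j^2)$, every term in~\eqref{eq:FG} has the stated
form. Since $D_n\ne0$ for odd $N$, the $n+1$ values determine $p$.

Now let $N=2m+1$ with $0\le m\le n$. The terms with $k>m$ in~\eqref{eq:FG} vanish,
because $\pi_k=0$. Let $f=\delta+\beta\eps$, where $\delta$ is the indicator function of
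$0$. Expand $f$ in the orthogonal basis $t_0,\dots,t_{2m}$ of the space of all functions
on $X$, and evaluate at $0$. The odd polynomials drop out, and Lemma~\ref{lem:cheb}
gives
\[
1+(-1)^m\beta=f(0)=\sum_{k=0}^m\ip f{t_{2k}}\frac{t_{2k}(0)}{h_{2k}}
=\sum_{k=0}^m(\gamma_k+\beta)\pi_k\,\frac{(4k+1)\gamma_k}{D_k}
=F_n(N)+\beta G_n(N).\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:ST}
Formula~\eqref{eq:ST} need not be assumed. Fix $N$ and write $Z_a$ for $Z(0)$. Keeping
track of leading coefficients in the proof of Lemma~\ref{lem:det}, we find
\[
Z_{2n+1}=\frac1{n!\,V}\prod_{k=0}^{n}\frac{h_{2k}}{\binom{4k}{2k}^2},\qquad
Z_{2n}=\frac1{n!\,V}\,\frac{\pi_n}{\binom{4n}{2n}}
\prod_{k=0}^{n-1}\frac{h_{2k}}{\binom{4k}{2k}^2}.
\]
Hence $Z_0=1$ and $Z_1=N$. Using $(4n+1)h_{2n}\pi_{n+1}=(4n+3)h_{2n+1}\pi_n$ for even
$a$, we get for both parities
\[
\frac{Z_{a+2}}{Z_a}=\frac{a!\,(a+1)!}{(2a+1)!\,(2a+2)!}\,h_{a+1}.
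\]
The product~\eqref{eq:ST} with $b=N-a$ has the same initial values and the same ratio.
Indeed, on passing from $a$ to $a+2$, its numerator gains the factor
$\prod_{|l|\le a+1}(N+l)=(2a+3)h_{a+1}$, and its denominator gains
$(2a+1)!\,(2a+3)!/(a!\,(a+1)!)$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

Let $m=n+x$ and $N=2m+1$. By Proposition~\ref{prop:P}, we must show that
$Q(n+1,x)=F_n(N)$. We have $D_n=(2x+1)(2x+3)\cdots(2x+4n+1)$ and
$(2k)!/k!=2^k(2k-1)!!$, so~\eqref{eq:Q} becomes
\begin{equation}\label{eq:Q2}
Q(n+1,x)=\frac{(2n+1)!!^2}{D_n}
\sum_{i=0}^n\frac{(-1)^{n-i}}{2n+1-2i}\,\frac{(m+1-i)_{2i}}{i!^2}.
\end{equation}
As $(m+1-i)_{2i}=4^{-i}\pi_i$, the right-hand side has the form required in
Lemma~\ref{lem:int}. By that lemma with $\beta=0$, it suffices to show that it equals
$1$ for $m=0,\dots,n$.

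For such $m$, only the terms with $i\le m$ are nonzero. Put $y=2n+1$ in the partial
fraction expansion
\[
\frac{(y+2)(y+4)\cdots(y+2m)}{y(y-2)\cdots(y-2m)}
=\sum_{i=0}^m\frac{(-1)^{m-i}}{y-2i}\,\frac{(m+i)!}{i!^2\,(m-i)!}.
\]
This shows that the sum in~\eqref{eq:Q2} equals
\[
(-1)^{n-m}\,\frac{(2n+2m+1)!!\,(2n-2m-1)!!}{(2n+1)!!^2}=\frac{D_n}{(2n+1)!!^2},
\]
where we used that $D_n$ is the product of the odd integers from $2m+1-2n$ to $2m+1+2n$.
So the right-hand side of~\eqref{eq:Q2} is $1$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:even}}\label{sec:even}

Again let $N=2n+2x+1$. By Proposition~\ref{prop:P}, we must show that
$R(n,x)=F_{n-1}(N)-\gamma_nG_{n-1}(N)$. We have
\[
D_{n-1}=(2x+3)(2x+5)\cdots(2x+4n-1)=2^{2n-1}(x+\tfrac32)_{2n-1},
\]
and~\eqref{eq:R} becomes
\begin{equation}\label{eq:R2}
R(n,x)=\frac{U_n(x)}{(2n)!!\,(x+\frac32)_{2n-1}}.
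\end{equation}
The second line of~\eqref{eq:U} is
\[
\frac{(x+1)_{2n}}{x+i}-\frac{(x+1)_{2n}}{x+2n+1-i}
=(2n+1-2i)\prod_{\substack{1\le l\le n\\ l\ne i}}\frac{N^2-(2n+1-2l)^2}4.
\]
Hence the right-hand side of~\eqref{eq:R2} has the form required in
Lemma~\ref{lem:int}, with $n-1$ in place of $n$.

The points $N=2m+1$ with $0\le m\le n-1$ correspond to $x=-i$ with $i=n-m$. At $x=-i$,
only the $i$th term of~\eqref{eq:U} survives, and its second line equals
$(-1)^{i-1}(i-1)!\,(2n-i)!$. So the right-hand side of~\eqref{eq:R2} takes the value
\[
(-1)^{i-1}\,\frac{(2n-1)!!+(-1)^{i+1}(2n)!!}{(2n)!!}=1-(-1)^m\gamma_n.
\]
Lemma~\ref{lem:int} with $\beta=-\gamma_n$ completes the proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Corollaries~\ref{cor:odd} and~\ref{cor:even}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
In an arbitrary tiling, the two halves of the hexagon are tiled independently once
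$s_1,\dots,s_a$ are given. By Section~\ref{sec:vand} and the Cauchy--Binet formula, the
total weight of all tilings is $V^{-2}\det\bigl(\ip{s^i}{s^j}_z\bigr)_{0\le i,j<a}$, as
in~\cite{HG}. Replace $s^i$ by $t_i$ and argue as in the proof of
Proposition~\ref{prop:P}. The proportion of centered tilings is then
\[
\sum_{k<a}\frac{t_k(0)^2}{h_k}=\sum_{2k<a}\frac{t_{2k}(0)^2}{h_{2k}}.
\]
For $a=2n+1$ this is $F_n(N)$, which is $P(a,b)$.
\end{proof}

For $a=2n$ the same sum is $F_{n-1}(N)$, which is $Q(n,x+1)$ by Section~\ref{sec:odd}.
So we have also reproved Theorem~\ref{thm:all}(i).

\begin{proof}[Proof of Corollary~\ref{cor:even}]
Let $N=2n+2x+1\ge2n+1$. By Sections~\ref{sec:odd} and~\ref{sec:even},
\[
R(n,x)-Q(n,x+1)=-\gamma_nG_{n-1}(N)=|\gamma_n|\,(g_{n-1}-g_{n-2}+\dots\pm g_0),
\]
where $g_k=(4k+1)|\gamma_k|\pi_k/D_k>0$. For $1\le k<n$,
\[
\frac{g_k}{g_{k-1}}=\frac{(4k+1)(2k-1)}{(4k-3)\,2k}\cdot
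\frac{N^2-(2k-1)^2}{N^2-4k^2}>1.
\]
So the alternating sum is positive and at most $g_{n-1}$. Moreover,
\[
\frac{\pi_{n-1}}{D_{n-1}}\le\frac1N\prod_{j=1}^{n-1}\frac{N-2j+1}{N-2j}
\le\frac1N\prod_{i=2}^n\frac{2i}{2i-1}=\frac1{2N|\gamma_n|}.
\]
Therefore $|\gamma_n|\,g_{n-1}\le\frac{4n-3}{2N}|\gamma_{n-1}|<|\gamma_{n-1}|$. Finally,
\[
\gamma_{n-1}^2\le\prod_{i=1}^{n-1}\frac{2i-1}{2i}\cdot\frac{2i}{2i+1}=\frac1{2n-1}.
\]
This proves the inequalities, and the limit follows from Theorem~\ref{thm:all}(ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{And} G.~E.~Andrews. Plane partitions I: The MacMahon conjecture. In: Studies in
Foundations and Combinatorics, Adv. in Math. Suppl. Studies, Vol.~1, 1978, pp.~131--150.

\bibitem{BF} F.~Bornemann and P.~J.~Forrester. Singular values and evenness symmetry in
random matrix theory. arXiv:1503.07383.

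\bibitem{Byun} S.~H.~Byun. A reflection principle for nonintersecting paths and lozenge
tilings with free boundaries. arXiv:2508.12135.

\bibitem{CK99} M.~Ciucu and C.~Krattenthaler. The number of centered lozenge tilings of
a symmetric hexagon. J. Combin. Theory Ser. A 86 (1999), 103--126.

\bibitem{CK14} M.~Ciucu and C.~Krattenthaler. A factorization theorem for lozenge
tilings of a hexagon with triangular holes. arXiv:1403.3323.

\bibitem{CLP} H.~Cohn, M.~Larsen and J.~Propp. The shape of a typical boxed plane
partition. New York J. Math. 4 (1998), 137--165.

\bibitem{Gau} M.~Gaudin. Sur la loi limite de l'espacement des valeurs propres d'une
matrice al\'eatoire. Nuclear Phys. 25 (1961), 447--458.

\bibitem{Gor} B.~Gordon. Notes on plane partitions V. J. Combin. Theory Ser. B 11
(1971), 157--168.

\bibitem{HG} H.~Helfgott and I.~M.~Gessel. Enumeration of tilings of diamonds and
hexagons with defects. Electron. J. Combin. 6 (1999), \#R16.

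\bibitem{Joh} K.~Johansson. Non-intersecting paths, random tilings and random matrices.
Probab. Theory Related Fields 123 (2002), 225--280.

\bibitem{KK} A.~Kasraoui and C.~Krattenthaler. Enumeration of symmetric centered rhombus
tilings of a hexagon. arXiv:1306.1403.

\bibitem{MacM} P.~A.~MacMahon. \emph{Combinatory Analysis}, Vol.~2. Cambridge University
Press, 1916.

\bibitem{Oka} S.~Okada. On the generating functions for certain classes of plane
partitions. J. Combin. Theory Ser. A 51 (1989), 1--23.

\bibitem{Ste} J.~R.~Stembridge. Nonintersecting paths, Pfaffians, and plane partitions.
Adv. Math. 83 (1990), 96--131.

\bibitem{Sze} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}, fourth edition. Amer. Math.
Soc. Colloq. Publ. 23, Providence, RI, 1975.

\end{thebibliography}
\end{document}
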